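\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Chi}{\tilde{\chi}}
\newcommand{\Bim}{\mathsf{Bim}}
\newcommand{\ctBim}{\mathsf{Bim}_{\mathrm{ct}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{facts}[thm]{Facts}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\title{Central vectors and the categorical Connes' $\chi(M_\infty)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

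\begin{abstract}
Let $M_\infty$ be the inductive limit of the Jones tower of a finite depth
non-Gamma subfactor $N\subseteq M$. Chen, Jones, and Penneys proved that the
braided category $\Chi(M_\infty)$ of approximately inner, centrally trivial
bimodules is the Drinfeld center of the standard invariant. We give a short
direct proof. The equivalence sends a bimodule to its space of
$(N'\cap M_\infty)$-central vectors, and the half-braiding is the rule for
moving elements of $M_\infty$ past these vectors. The same argument identifies
the category of all centrally trivial bifinite $M_\infty$-bimodules with a
relative Drinfeld center. We also include a short construction of the braiding.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Braided tensor categories enter the theory of $\rm II_1$ factors through central
sequences. The first instance is Connes' abelian group $\chi(P)$ of outer
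classes of approximately inner, centrally trivial automorphisms of a
$\rm II_1$ factor $P$ \cite{Con75}, equipped with V.~Jones' quadratic form
\cite{Jon80}. Popa replaced automorphisms by bimodules and obtained a unitary
tensor category $\Chi(P)$ \cite[Rem.~2.7]{Pop94b}. Its braiding was found by
Chen, C.~Jones, and Penneys.

\begin{thmalpha}[{\cite[Thm.~A]{CJP}}]\label{thm:A}
For every $\rm II_1$ factor $P$, formula \eqref{eq:u} below defines a unitary
braiding on $\Chi(P)$. Up to braided unitary equivalence, $\Chi(P)$ depends only
on the stable isomorphism class of $P$.
\end{thmalpha}

Their main result computes this invariant for a family of factors whose
ordinary $\chi$ had been studied by Popa \cite{Pop10}. Given a finite index
subfactor $N\subseteq M$, write $M_\infty$ for the $\rm II_1$ factor generated
by its Jones tower, and $\cC$ for the category of $N-N$ bimodules generated by
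$M$. The Drinfeld center of the standard invariant is $\cZ(\cC)$.

\begin{thmalpha}[{\cite[Thm.~C]{CJP}}]\label{thm:B}
If $N\subseteq M$ is a finite index, finite depth inclusion of non-Gamma
$\rm II_1$ factors, then there is a braided unitary tensor equivalence
$\Chi(M_\infty)\cong\cZ(\cC)$.
\end{thmalpha}

The proof in \cite{CJP} first realizes $M_\infty$ from a Q-system over
$R\otimes N$, with $R$ hyperfinite, and uses this model to embed $\cZ(\cC)$ in
$\Chi(M_\infty)$. Surjectivity is then deduced from a theorem on extensions by
commutative Q-systems, the computation of $\Chi(R\otimes N)$, the modularity of
$\cZ(\cC)$, and a result on centralizers of modular subcategories. Further
computations of $\Chi$, for crossed products by finite groups, appear in
\cite{Che26}.

In this article, we prove Theorem \ref{thm:B} without any of these steps, by
writing down the functor in the opposite direction. Put $R:=N'\cap M_\infty$. To
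an $M_\infty$-bimodule $X$ we attach the $N$-bimodule
\[
X^R:=\{\zeta\in X\mid r\zeta=\zeta r\text{ for all }r\in R\}.
\]
When $X$ is centrally trivial, $M_nX^R=X^RM_n$ for every factor $M_n$ in the
tower, and this equality is a half-braiding. The computations all come from one
identity: there are finitely many $r_i\in R$ with
\[
E_N(x)=\sum_i r_ixr_i^*\qquad\qquad\forall\,x\in M_n.
\]
The argument treats the two conditions defining $\Chi$ separately, so it proves
more. Let $\ctBim(M_\infty)$ be the category of centrally trivial bifinite
bimodules, and let $\cZ_\cC(\Bim(N))$ be the category of bifinite $N$-bimodules
equipped with a unitary half-braiding with $\cC$.

\begin{thmalpha}\label{thm:C}
For $N\subseteq M$ as in Theorem \ref{thm:B}, $X\mapsto X^R$ is a unitary tensor
equivalence
\[
\ctBim(M_\infty)\longrightarrow\cZ_\cC(\Bim(N)).
\]
A centrally trivial $X$ is approximately inner if and only if $X^R$ lies in
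$\cC$.
\end{thmalpha}

Apart from the basics of bimodules and the Jones tower, we quote one analytic
result, the spectral gap theorem of Connes and Popa (Facts \ref{facts}). It is
also an input in \cite{CJP}. No result of \cite{CJP} is assumed, and in
particular we prove Theorem \ref{thm:A}. We do not reprove their local extension
theorem or their construction for general $\rm W^*$-categories, since neither is
needed.

Several of the ideas have precedents. Averaging over $M_n'\cap M_\infty$ is
Popa's method for centrally trivial automorphisms \cite[Lem.~2.6]{Pop10}.
Extending a bimodule by means of a half-braiding goes back to Izumi's work on
Longo--Rehren inclusions \cite{Izu00}. Conversely, Neshveyev and Yamashita
recover a half-braiding from a bimodule over a Longo--Rehren algebra by taking
the vectors central for one tensor factor \cite[\S5]{NY16}, and
$X\mapsto X^R$ is a version of their construction for the Jones tower. The
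closest analog of our strategy is in the theory of spin chains. There C.~Jones
describes the braiding of DHR bimodules as a flip of localized bases
\cite{Jon24}, and Hataishi, Jaklitsch, C.~Jones, and Yamashita map these
bimodules to a Drinfeld center by restricting to a half-line \cite{HJJY25}. In
that setting localized bases are part of the definition. Here they have to be
produced from the two asymptotic conditions, and this is where the identity
above is used.

\subsection*{Outline}
In \S\ref{sec:Prelim} we fix conventions and state the results we quote, and in
\S\ref{sec:Braiding} we prove Theorem \ref{thm:A}. In \S\ref{sec:Central} we
show that central triviality and approximate innerness over $M_\infty$ amount to
the existence of bases commuting with $R$ and with $N$, respectively. Theorems
\ref{thm:B} and \ref{thm:C} are proved in \S\ref{sec:Calculation}.

\section{Preliminaries}\label{sec:Prelim}

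All factors have separable predual. We refer to \cite{AP} for $\rm II_1$ factors
and their bimodules.

\subsection{Bimodules and bases}

Let $P$ be a $\rm II_1$ factor and $\Bim(P)$ its unitary tensor category of
bifinite bimodules. We identify a bimodule with its space $X$ of bounded
vectors, and write $L^2X$ for the Hilbert space. Thus $X$ has a $P$-valued inner
product $\langle\,\cdot\,|\,\cdot\,\rangle$, linear on the right, and $\boxtimes$
is the algebraic relative tensor product. A \emph{basis} of $X$ is a finite
family $\{b_i\}$ with $\sum_i|b_i\rangle\langle b_i|=1$, where
$|\xi\rangle\langle\eta|$ is the map $\zeta\mapsto\xi\langle\eta|\zeta\rangle$.
Basis vectors have norm at most $1$.

We regard $\xi\in X$ as the right module map $P\to X$, $a\mapsto\xi a$. A right
module map $T$ has an operator norm $\|T\|$ and a $2$-norm, given by
$\|T\|_2^2=\sum_i\tr\langle Tb_i|Tb_i\rangle$ for any basis of its domain.
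Closed $\|\cdot\|$-balls are $\|\cdot\|_2$-complete, and
\begin{equation}\label{eq:norms}
\|ST\|_2\le\|S\|\|T\|_2,\qquad
\|T^*\|_2=\|T\|_2,\qquad
\|T\boxtimes 1_Y\|_2^2=\dim(Y_P)\|T\|_2^2 .
\end{equation}
In particular, $\|\xi a\|_2\le\|\xi\|\|a\|_2$ and
$\|a\xi\|_2\le\dim(X_P)^{1/2}\|a\|_2\|\xi\|$ for $a\in P$ and $\xi\in X$.

For a von Neumann subalgebra $B\subseteq P$, let $X^B$ be the space of
$B$-central vectors in $X$, and let $\pi_B$ be the orthogonal projection of
$L^2X$ onto its $B$-central vectors. As $\pi_B\xi$ lies in the closed convex
hull of $\{u\xi u^*\mid u\in U(B)\}$, for $\xi\in X$ we have
\begin{equation}\label{eq:average}
\pi_B\xi\in X^B
\qquad\text{and}\qquad
\|\xi-\pi_B\xi\|_2\le\sup_{u\in U(B)}\|u\xi-\xi u\|_2 .
\end{equation}

\subsection{The category \texorpdfstring{$\Chi(P)$}{chi(P)}}

\begin{nota}
Sequences of vectors or right module maps are always norm bounded, and
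$S_n\approx T_n$ means $\|S_n-T_n\|_2\to0$. By \eqref{eq:norms}, the relation
$\approx$ may be substituted into actions, inner products, composites, and
tensor products of vectors.
\end{nota}

We use the bimodule form of Popa's definitions, as in \cite[\S4.2]{CJP}.

\begin{defn}
A sequence $(\xi_n)$ in $X\in\Bim(P)$ is \emph{central} if
$a\xi_n\approx\xi_na$ for all $a\in P$. An \emph{approximate basis} of $X$ is a
finite family of sequences $\{b_i^{(n)}\}$ with
$\sum_i|b_i^{(n)}\rangle\langle b_i^{(n)}|\approx1$, or equivalently,
$\sum_ib_i^{(n)}\langle b_i^{(n)}|\xi\rangle\approx\xi$ for all $\xi\in X$. We
call $X$
\begin{itemize}
\item \emph{approximately inner} if it has an approximate basis consisting of
central sequences, called an \emph{approximately inner basis}, and
\item \emph{centrally trivial} if $a_n\xi\approx\xi a_n$ for all $\xi\in X$ and
all central sequences $(a_n)$ in $P$.
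\end{itemize}
The full subcategory $\Chi(P)\subseteq\Bim(P)$ consists of those $X$ such that
$X$ and $\overline X$ have both properties.
\end{defn}

If $\{b_i^{(n)}\}$ and $\{c_j^{(n)}\}$ are approximate bases of $X$ and $Y$,
then $\{b_i^{(n)}\boxtimes c_j^{(n)}\}$ is one of $X\boxtimes Y$: sum first over
$j$ and then over $i$. It follows that both properties pass to tensor products.
They clearly pass to direct sums and summands, and central triviality passes to
conjugates.

\subsection{Half-braidings}

Let $N$ be a $\rm II_1$ factor and $\cC\subseteq\Bim(N)$ a full fusion
subcategory. A \emph{half-braiding} on $z\in\Bim(N)$ is a family of unitaries
$\sigma_c:c\boxtimes z\to z\boxtimes c$, natural in $c\in\cC$, with
\begin{equation}\label{eq:mult}
\sigma_{c\boxtimes d}=(\sigma_c\boxtimes1_d)(1_c\boxtimes\sigma_d).
\end{equation}
This forces $\sigma_N$ to be the identity. We suppress a finite sum and write
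$\sigma_c(x\boxtimes\zeta)=\zeta'\boxtimes x'$.

The pairs $(z,\sigma)$, with the bimodule maps intertwining the half-braidings,
form the relative center $\cZ_\cC(\Bim(N))$. The tensor product of $(z,\sigma)$
and $(w,\rho)$ is $z\boxtimes w$ with the half-braiding
$(1_z\boxtimes\rho_c)(\sigma_c\boxtimes1_w)$. The pairs with $z\in\cC$ form the
Drinfeld center $\cZ(\cC)$, whose braiding is
$\rho_z:z\boxtimes w\to w\boxtimes z$. Requiring half-braidings to be unitary
does not change $\cZ(\cC)$ \cite[Prop.~3.1]{Gal14}.

\subsection{The Jones tower and spectral gap}\label{sec:Tower}

Let $N\subseteq M$ be as in Theorem \ref{thm:B}, with Jones tower
$N=M_0\subseteq M=M_1\subseteq M_2\subseteq\cdots\subseteq M_\infty$. Put
\[
A_n:=M_n'\cap M_\infty
\qquad\text{and}\qquad
R:=A_0 .
\]
As $N$-bimodules, $M_n\cong M^{\boxtimes n}$. So each object of $\cC$ is a finite
direct sum of summands of some $M_n$, and finite depth means that $\Irr(\cC)$ is
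finite. The standard invariant is an indecomposable multifusion category with
corner $\cC$, so its center is $\cZ(\cC)$ \cite[Thm.~2.5.1]{KZ18}.

\begin{facts}\label{facts}\mbox{}
\begin{enumerate}
\item $N\subseteq M_n\subseteq M_{2n}$ is a basic construction \cite{PP88}. Thus
$N'\cap M_{2n}\cong\End_{N-N}(M_n)$, and the Jones projection
$e_n\in N'\cap M_{2n}$ satisfies $e_nxe_n=E_N(x)e_n$ for $x\in M_n$,
$e_nM_{2n}e_n=Ne_n$, and $\tr(e_n)=[M_n:N]^{-1}$.
\item Each $A_n$ is a factor. This is the usual Perron--Frobenius consequence of
finite depth; see \cite{GHJ89} or \cite[Prop.~3.2]{Pop10}.
\item If $\widetilde N$ is any non-Gamma $\rm II_1$ factor and
$N\subseteq\widetilde N$ has finite index, then there are
$u_1,\dots,u_l\in U(N)$ and $\delta>0$ with
$\sum_i\|u_i\xi-\xi u_i\|_2^2\ge\delta\|\xi\|_2^2$ for all
$\xi\in L^2\widetilde N$ orthogonal to $N'\cap\widetilde N$. See
\cite[Prop.~3.2($1^\circ$)]{Pop10}, which is based on \cite{Con76}.
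\end{enumerate}
\end{facts}

The non-Gamma hypothesis enters only through the following consequence of (3).

\begin{lem}\label{lem:gap}
Let $H$ be a Hilbert space direct sum of irreducible bifinite $N$-bimodules,
among which only finitely many isomorphism classes occur. If $\xi_n\in H$
satisfy $\|a\xi_n-\xi_na\|_2\to0$ for all $a\in N$, then
$\|\xi_n-\pi_N\xi_n\|_2\to0$.
\end{lem}
\begin{proof}
Let $K$ be the sum of one copy of each nontrivial irreducible occurring in $H$.
The factor $\widetilde N:=\End((N\oplus K)_N)$ is an amplification of $N$, hence
non-Gamma, and the left action embeds $N$ in it with finite index. An
off-diagonal corner of $L^2\widetilde N$ is a copy of $L^2K$. It has no central
vectors, so it is orthogonal to $N'\cap\widetilde N$. The inequality in Facts
\ref{facts}(3) therefore holds on $L^2K$, and hence on $(1-\pi_N)H$, which
embeds in a direct sum of copies of $L^2K$.
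\end{proof}

\section{The braiding on \texorpdfstring{$\Chi(P)$}{chi(P)}}\label{sec:Braiding}

In this section, $P$ is an arbitrary $\rm II_1$ factor. We characterize the
braiding of \cite{CJP} as a flip. We repeatedly use the following
\emph{comparison principle}: if $\{\beta_k^{(n)}\}$ is an approximate basis and
$S_n,T_n$ are right module maps with $S_n\beta_k^{(n)}\approx T_n\beta_k^{(n)}$
for each $k$, then $S_n\approx T_n$. Indeed,
$T_n\approx\sum_k|T_n\beta_k^{(n)}\rangle\langle\beta_k^{(n)}|$, and likewise
for $S_n$.

\begin{prop}\label{prop:flip}
Let $X$ have an approximately inner basis $\{b_i^{(n)}\}$, and let $Y$ be
centrally trivial with basis $\{c_j\}$. The $\|\cdot\|_2$-limit
\begin{equation}\label{eq:u}
u_{X,Y}:=\lim_n\sum_{i,j}|c_j\boxtimes b_i^{(n)}\rangle\langle b_i^{(n)}\boxtimes c_j|
\end{equation}
exists and is a unitary bimodule map $X\boxtimes Y\to Y\boxtimes X$. It is the
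unique right module map such that
\begin{equation}\label{eq:flip}
u_{X,Y}(\xi_n\boxtimes\eta)\approx\eta\boxtimes\xi_n
\qquad\text{for all central sequences $(\xi_n)$ in $X$ and all $\eta\in Y$.}
\end{equation}
In particular, it does not depend on the bases.
\end{prop}
\begin{proof}
Let $u_n$ be the sum in \eqref{eq:u}, and let $(\xi_n)$ be central. Each
$a_i^{(n)}:=\langle b_i^{(n)}|\xi_n\rangle$ is a central sequence in $P$. Using
first that $Y$ is centrally trivial and then that $b_i^{(n)}$ is central,
\begin{align*}
u_n(\xi_n\boxtimes\eta)
=\sum_{i,j}c_j\boxtimes b_i^{(n)}\langle c_j|a_i^{(n)}\eta\rangle
&\approx\sum_{i,j}c_j\boxtimes b_i^{(n)}\langle c_j|\eta\rangle a_i^{(n)}\\
&\approx\sum_{i,j}c_j\langle c_j|\eta\rangle\boxtimes b_i^{(n)}a_i^{(n)}
\approx\eta\boxtimes\xi_n .
\end{align*}
As in \cite[\S3.3]{CJP}, we now reindex. For any $k_n\to\infty$,
$\{b_i^{(k_n)}\}$ is another approximately inner basis, so also
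$u_{k_n}(\xi_n\boxtimes\eta)\approx\eta\boxtimes\xi_n$. Comparison on the
approximate basis $\{b_i^{(n)}\boxtimes c_j\}$ gives $u_{k_n}\approx u_n$. As
$(k_n)$ was arbitrary, $(u_n)$ is Cauchy. Its limit $u$ satisfies
\eqref{eq:flip}, and uniqueness is again by comparison.

For $a\in P$, we have
$u(a\xi_n\boxtimes\eta)\approx u(\xi_n\boxtimes a\eta)\approx a\eta\boxtimes\xi_n
\approx a\,u(\xi_n\boxtimes\eta)$, so $u$ is left $P$-linear by comparison.
Finally, \eqref{eq:flip} gives
\[
uu^*\approx uu_n^*\approx
\sum_{i,j}|c_j\boxtimes b_i^{(n)}\rangle\langle c_j\boxtimes b_i^{(n)}|\approx1 .
\]
Since $X\boxtimes Y$ and $Y\boxtimes X$ have the same finite right dimension,
$u$ is unitary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $(\xi_n),(\xi_n')$ be central sequences, and let $S,T$ be bimodule maps. The
sequences $(S\xi_n)$ and $(\xi_n\boxtimes\xi_n')$ are central. So by
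\eqref{eq:flip}, both sides of each equation below act, up to $\approx$, as
shown on its right:
\begin{align*}
u_{X',Y'}(S\boxtimes T)&=(T\boxtimes S)u_{X,Y},
&\xi_n\boxtimes\eta&\mapsto T\eta\boxtimes S\xi_n,\\
u_{X,Y\boxtimes Y'}&=(1\boxtimes u_{X,Y'})(u_{X,Y}\boxtimes1),
&\xi_n\boxtimes\eta\boxtimes\eta'&\mapsto\eta\boxtimes\eta'\boxtimes\xi_n,\\
u_{X\boxtimes X',Y}&=(u_{X,Y}\boxtimes1)(1\boxtimes u_{X',Y}),
&\xi_n\boxtimes\xi_n'\boxtimes\eta&\mapsto\eta\boxtimes\xi_n\boxtimes\xi_n'.
\end{align*}
All three equations hold by comparison, so $u$ is a braiding.

A $\rm II_1$ factor stably isomorphic to $P$ has the form
$\widehat P=p\,\mathrm{Mat}_k(P)p$. The functor
$X\mapsto\widehat X:=p\,\mathrm{Mat}_k(X)p$ is a unitary tensor equivalence
$\Bim(P)\to\Bim(\widehat P)$, with tensorator given by matrix multiplication,
and its inverse has the same form. A central sequence $(\xi_n)$ in $X$ gives the
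central sequence
\[
\widehat\xi_n:=p(1\otimes\xi_n)p\approx p(1\otimes\xi_n)\approx(1\otimes\xi_n)p
\]
in $\widehat X$, and this takes approximately inner bases to approximately inner
bases. Up to $\approx$, every central sequence $(a_n)$ of $\widehat P$ arises
from one of $P$ in this way. To see this, choose partial isometries
$v_1=p,v_2,\dots,v_l\in\mathrm{Mat}_k(P)$ with $v_i^*v_i\le p$ and
$\sum_iv_iv_i^*=1$. Then $\sum_iv_ia_nv_i^*$ is central in $\mathrm{Mat}_k(P)$,
hence asymptotically in $1\otimes P$. So central triviality is preserved too.
Applying \eqref{eq:flip} entrywise shows that the image of $u_{X,Y}$ flips
$\widehat\xi_n\boxtimes\eta$ for every $\eta\in\widehat Y$. It therefore equals
$u_{\widehat X,\widehat Y}$ by comparison.
\end{proof}

\section{Central vectors over the Jones tower}\label{sec:Central}

From now on we use the notation of \S\ref{sec:Tower} and put $P:=M_\infty$. A
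product of subspaces, such as $X^RM_n$, denotes a linear span.

\subsection{Relative commutants and central bases}

We begin with the well-known bicommutant property of finite depth subfactors
(compare Skau's lemma in \cite{GHJ89}, and \cite[\S5.3]{Pop94a}), which has a
short proof.

\begin{lem}\label{lem:bicommutant}
$R'\cap P=N$.
\end{lem}
\begin{proof}
Since $R$ is a factor, $\tr(yr)=\tr(y)\tr(r)$ for $y\in R'\cap P$ and $r\in R$.
Let $x\in R'\cap P$ with $E_N(x)=0$; we must show $x=0$. The element
$x_n:=E_{M_{2n}}(x)$ commutes with $N'\cap M_{2n}$, so
$x_ne_n=e_nx_ne_n\in Ne_n$. But $\tr(ax_ne_n)=\tr(ax)\tr(e_n)=0$ for $a\in N$,
so $x_ne_n=0$. Hence $x_np_n=0$, where $p_n$ is the central support of $e_n$ in
$N'\cap M_{2n}$, and
\[
\|x\|_2^2\tr(p_n)=\|xp_n\|_2^2\le\|x-x_n\|_2^2\longrightarrow0 .
\]
It remains to see that $\tr(p_n)\not\to0$. The projection $p_n$ cuts out the
copies of the trivial bimodule in $M_n$, so
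$\tr(p_n)=\dim(N'\cap M_n)/[M_n:N]$. If $c\in\Irr(\cC)$ has right dimension
$d_c$ and multiplicity $\mu_c$ in $M_k$, then by Cauchy--Schwarz,
\[
\tr(p_{2k})=\frac{\sum_c\mu_c^2}{(\sum_c\mu_cd_c)^2}\ge\frac1{\sum_cd_c^2}.
\qedhere
\]
\end{proof}

Thus the next lemma applies both to $B=R$, with $D=N$, and to $B=M_n$, with
$D=A_n$.

\begin{lem}\label{lem:basis}
Let $X\in\Bim(P)$, and let $B\subseteq P$ be a von Neumann subalgebra such that
$D:=B'\cap P$ is a factor. If $X^BP$ is $\|\cdot\|_2$-dense in $X$, then $X$ has
a $B$-central basis with $k:=\lceil\dim(X_P)\rceil$ elements, and multiplication
$X^B\boxtimes_DP\to X$ is unitary. Every $B$-central basis of $X$ is a basis of
$X^B$ over $D$.
\end{lem}
\begin{proof}
Inner products of $B$-central vectors lie in $D$. This proves the last
assertion. It also shows that multiplication extends to a unitary
$H\boxtimes_DL^2P\to L^2X$, where $H$ is the closure of $X^B$ in $L^2X$. Hence
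$\dim(H_D)=\dim(X_P)$, and $H\cong p(L^2D)^k$ for a projection
$p\in\mathrm{Mat}_k(D)$. Then $X\cong pP^k$, and the columns of $p$ are a
$B$-central basis.
\end{proof}

\subsection{Moving central vectors along the tower}

Fix $n$. As $R$ is a finite factor containing $e_n$, there are finitely many
partial isometries $r_i\in R$ with $r_i^*r_i\le e_n$ and $\sum_ir_ir_i^*=1$.
Since $r_i=r_ie_n$ commutes with $N$,
\begin{equation}\label{eq:key}
\sum_ir_ixr_i^*=E_N(x)\qquad\qquad\forall\,x\in M_n .
\end{equation}

We combine this with a standard observation. Suppose $B\subseteq\widetilde B$
are unital $*$-algebras, $F:\widetilde B\to B$ is a $B$-bimodule map, and
$s_i\in\widetilde B$ satisfy $x=\sum_is_iF(s_i^*x)=\sum_iF(xs_i)s_i^*$ for all
$x\in\widetilde B$. Then
\begin{equation}\label{eq:casimir}
\sum_ixs_i\otimes s_i^*
=\sum_{i,l}s_lF(s_l^*xs_i)\otimes s_i^*
=\sum_ls_l\otimes s_l^*x
\qquad\text{in }\widetilde B\otimes_B\widetilde B .
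\end{equation}
Consequently, $\xi\mapsto\sum_is_i\xi s_i^*$ takes $B$-central vectors of any
$\widetilde B$-bimodule to $\widetilde B$-central vectors.

\begin{lem}\label{lem:move}
Let $X\in\Bim(P)$.
\begin{enumerate}
\item $X^N=X^{M_n}R$.
\item $X^{A_n}=X^RM_n=M_nX^R$.
\item Every $N$-bimodule map $f:M_n\to P$ has the form
$f(x)=\sum_is_ixr_i^*$ with $s_i\in R$.
\item The $N-P$ bimodule map $M_n\boxtimes_NP\to\bigoplus_iP$ given by
$x\boxtimes y\mapsto(xr_i^*y)_i$ is an isometry.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\{m_j\}$ be a basis of $M_n$ over $N$. In (1) and (2), only the inclusions
of the leftmost space in the others need proof.

(1) By \eqref{eq:casimir}, $S(\xi):=\sum_jm_j\xi m_j^*$ maps $X^N$ to $X^{M_n}$.
For $\xi\in X^N$, each $\xi r_i$ lies in $X^N$, and \eqref{eq:key} gives
\begin{equation}\label{eq:S}
\sum_iS(\xi r_i)r_i^*=\sum_jm_j\xi E_N(m_j^*)=\sum_jm_jE_N(m_j^*)\xi=\xi .
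\end{equation}

(2) For $X=P$, the map $S:R\to A_n$ is a $*$-preserving $A_n$-bimodule map.
Equation \eqref{eq:S} and its adjoint read
$r=\sum_iS(rr_i)r_i^*=\sum_ir_iS(r_i^*r)$ for $r\in R$. So \eqref{eq:casimir}
applies to $A_n\subseteq R$, and $T(\xi):=\sum_ir_i\xi r_i^*$ maps $X^{A_n}$ to
$X^R$. For $\xi\in X^{A_n}$, the vectors $\xi m_j$ and $m_j^*\xi$ lie in
$X^{A_n}$, and
\[
\sum_jT(\xi m_j)m_j^*=\sum_ir_i\xi S(r_i^*)=\xi,
\qquad\qquad
\sum_jm_jT(m_j^*\xi)=\sum_iS(r_i)\xi r_i^*=\xi .
\]

(3) Put $s_i:=\sum_jf(m_j)r_im_j^*$. This is the image of
$\sum_jm_j\otimes m_j^*$ under the $N$-bimodule map
$a\otimes b\mapsto f(a)r_ib$, so $s_i\in R$ by \eqref{eq:casimir}. By
\eqref{eq:key}, $\sum_is_ixr_i^*=\sum_jf(m_j)E_N(m_j^*x)=f(x)$.

(4) By \eqref{eq:key},
$\sum_i(x_1r_i^*y_1)^*(x_2r_i^*y_2)=y_1^*E_N(x_1^*x_2)y_2$.
\end{proof}

\subsection{Centrally trivial and approximately inner bimodules}

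\begin{prop}\label{prop:ct}
A bimodule $X\in\Bim(P)$ is centrally trivial if and only if it has an
$R$-central basis. In this case, $z:=X^R$ lies in $\Bim(N)$, and multiplication
gives unitaries $z\boxtimes_NP\to X\leftarrow P\boxtimes_Nz$.
\end{prop}
\begin{proof}
Suppose $X$ is centrally trivial and $\xi\in X$. Every sequence of unitaries
$u_n\in A_n$ is central in $P$, so
$\sup_{u\in U(A_n)}\|u\xi-\xi u\|_2\to0$. By \eqref{eq:average},
$\bigcup_nX^{A_n}$ is dense in $X$. So $zP$ is dense by Lemma
\ref{lem:move}(2). Lemma \ref{lem:basis} gives an $R$-central basis and the
first unitary. The same argument for $\overline X$ gives the second unitary, and
shows that $z$ has finite left dimension as well.

Conversely, suppose $X=zP$, and let $(a_n)$ be a central sequence in $P$. As an
$N$-bimodule, $L^2P=L^2N\oplus\bigoplus_{k\geq1}(L^2M_k\ominus L^2M_{k-1})$ is a
direct sum of objects of $\cC$. So $a_n\approx E_R(a_n)$ by Lemma
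\ref{lem:gap}. Hence $a_n\zeta y\approx\zeta a_ny\approx\zeta ya_n$ for all
$\zeta\in z$ and $y\in P$.
\end{proof}

\begin{prop}\label{prop:ai}
For a centrally trivial $X\in\Bim(P)$ with $z:=X^R$, the following are
equivalent.
\begin{enumerate}
\item $X$ is approximately inner.
\item $X$ has an $N$-central basis.
\item $z\in\cC$.
\end{enumerate}
When they hold, $X$ has an approximately inner basis $\{b_i^{(n)}\}$ such that,
for each $n$, $\{b_i^{(n)}\}_i$ is an $M_n$-central basis.
\end{prop}
\begin{proof}
(1)$\Rightarrow$(2). Every irreducible $N$-subbimodule of
$L^2X\cong L^2z\boxtimes_NL^2P$ occurs in $z\boxtimes c$ for some
$c\in\Irr(\cC)$, and $L^2X$ is a direct sum of such. So Lemma \ref{lem:gap}
applies, and an approximately inner basis satisfies
$b_i^{(n)}\approx\pi_Nb_i^{(n)}$. Then
$\xi\approx\sum_i(\pi_Nb_i^{(n)})\langle b_i^{(n)}|\xi\rangle$ for every
$\xi\in X$. Thus $X^NP$ is dense, and Lemma \ref{lem:basis} applies.

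(2)$\Rightarrow$(1). By Lemma \ref{lem:move}(1), $X=X^NP=X^{M_n}P$. Lemma
\ref{lem:basis} gives $M_n$-central bases $\{b_i^{(n)}\}_{i=1}^k$ with $k$
independent of $n$. Since $a\approx E_{M_n}(a)$ for $a\in P$, we get
$ab_i^{(n)}\approx b_i^{(n)}a$. This also proves the final assertion.

(2)$\Rightarrow$(3). If $\{b_i\}$ is an $N$-central basis, then
$\zeta\mapsto(\langle b_i|\zeta\rangle)_i$ is an isometric $N$-bimodule map
$L^2z\to\bigoplus_iL^2P$. So every irreducible summand of $z$ lies in $\cC$.

(3)$\Rightarrow$(2). As $z$ is a sum of summands of some $M_n$, Lemma
\ref{lem:move}(4) exhibits $X\cong z\boxtimes_NP$ as an orthogonal summand of
the $N-P$ bimodule $P^l$ for some $l$. The projections to $X$ of the standard
basis vectors form an $N$-central basis.
\end{proof}

\section{Calculation of \texorpdfstring{$\Chi(M_\infty)$}{chi(Minfty)}}
\label{sec:Calculation}

\subsection{The half-braiding on central vectors}

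\begin{prop}\label{prop:half}
Let $X\in\ctBim(P)$ and $z:=X^R$. There is a unique half-braiding $\sigma$ on
$z$ such that, for $c\in\cC$, $x\in c$, $\zeta\in z$, and
$\sigma_c(x\boxtimes\zeta)=\zeta'\boxtimes x'$, we have
\begin{equation}\label{eq:exchange}
f(x)\,\zeta=\zeta'f(x')
\qquad\text{for every $N$-bimodule map }f:c\to P.
\end{equation}
\end{prop}
\begin{proof}
For an $N$-bimodule map $f:c\to P$, \emph{testing}
$\theta=\sum_k\zeta_k\boxtimes x_k\in z\boxtimes c$ against $f$ means forming
$\sum_k\zeta_kf(x_k)\in X$. The inner product of $\zeta\in z$ with this vector
is $f(\sum_k\langle\zeta|\zeta_k\rangle x_k)$. So $\theta$ is determined by its
tests against any jointly injective family of maps $f$. Every $c\in\cC$ admits
such a family. Hence \eqref{eq:exchange} determines $\sigma_c$. It also forces
naturality: for $t:c\to d$, both $\sigma_d(tx\boxtimes\zeta)$ and
$\zeta'\boxtimes tx'$ give $f(tx)\zeta$ when tested against $f:d\to P$.

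For existence, first take $c=M_n$. By Proposition \ref{prop:ct} and Lemma
\ref{lem:move}(2), multiplication maps both $M_n\boxtimes z$ and
$z\boxtimes M_n$ isometrically for $\|\cdot\|_2$ onto $X^{A_n}$. So
$x\zeta=\zeta'x'$ defines a unitary $\sigma_{M_n}$. Writing $f$ as in Lemma
\ref{lem:move}(3), and using that $R$ commutes with $z$,
\[
f(x)\zeta=\sum_is_i\,x\zeta\,r_i^*=\sum_is_i\,\zeta'x'\,r_i^*=\zeta'f(x').
\]
By the naturality argument above, $\sigma_{M_n}$ commutes with the projection
onto any summand $c\subseteq M_n$. It thus restricts to a unitary $\sigma_c$
satisfying \eqref{eq:exchange}. Direct sums give $\sigma_c$ for all $c\in\cC$.

By naturality, it suffices to check \eqref{eq:mult} for $c=d=M_n$. Write
$(\sigma_c\boxtimes1)(1\boxtimes\sigma_d)(x\boxtimes y\boxtimes\zeta)
=\zeta''\boxtimes x'\boxtimes y'$. For $N$-bimodule maps $f,g:M_n\to P$, two
uses of \eqref{eq:exchange} give
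\[
f(x)g(y)\zeta=f(x)\zeta'g(y')=\zeta''f(x')g(y').
\]
So the two sides of \eqref{eq:mult} agree when tested against the maps
$x\boxtimes y\mapsto f(x)g(y)$. These maps are jointly injective by Lemma
\ref{lem:move}(4).
\end{proof}

\subsection{The equivalence}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The last assertion is Proposition \ref{prop:ai}. For $X,Y\in\ctBim(P)$, let
$(z,\sigma)$ and $(w,\rho)$ be $X^R$ and $Y^R$ with the half-braidings of
Proposition \ref{prop:half}.

\smallskip
\noindent\underline{Step 1: full faithfulness.}
A $P$-bimodule map $T:X\to Y$ restricts to an $N$-bimodule map $t:z\to w$, and
$T^*$ restricts to $t^*$. Applying $T$ to \eqref{eq:exchange} shows that $t$
intertwines $\sigma$ and $\rho$. Since $X=zP$, the map $t$ determines $T$.
Conversely, any intertwiner $t:(z,\sigma)\to(w,\rho)$ extends to the right
$P$-module map $T:=t\boxtimes1_P$ on $X\cong z\boxtimes_NP$. For $x\in M_n$,
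\[
T(x\zeta)=T(\zeta'x')=t(\zeta')x'=x\,t(\zeta).
\]
So $T$ commutes with the left action of every $M_n$, and by normality with that
of $P$.

\smallskip
\noindent\underline{Step 2: the tensor structure.}
The natural map $z\boxtimes_Nw\to(X\boxtimes_PY)^R$,
$\zeta\boxtimes\eta\mapsto\zeta\boxtimes\eta$, preserves inner products. It is
onto by Lemma \ref{lem:basis}, since a product of $R$-central bases is an
$R$-central basis. It is visibly associative and compatible with the unit
$P^R=N$. It respects the half-braidings because
\[
f(x)\zeta\boxtimes\eta=\zeta'\boxtimes f(x')\eta=\zeta'\boxtimes\eta'f(x''),
\qquad\text{where }\rho_c(x'\boxtimes\eta)=\eta'\boxtimes x''.
\]

\smallskip
\noindent\underline{Step 3: essential surjectivity.}
Now let $(z,\sigma)$ be any object of $\cZ_\cC(\Bim(N))$. By naturality, the
unitaries $\sigma_{M_n}$ are compatible with the inclusions
$M_n\subseteq M_{n+1}$. They therefore extend to a unitary
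\[
L^2P\boxtimes_NL^2z\longrightarrow L^2z\boxtimes_NL^2P=:H .
\]
The space $H$ has a normal right $P$-action of finite dimension. Through this
unitary, it acquires a normal left $P$-action of finite dimension which extends
that of $N$. Let $\mu:M_n\boxtimes M_n\to M_n$ be multiplication. Naturality and
\eqref{eq:mult} give
\[
\sigma_{M_n}(\mu\boxtimes1)
=(1\boxtimes\mu)(\sigma_{M_n}\boxtimes1)(1\boxtimes\sigma_{M_n}).
\]
This says that the left action is
\begin{equation}\label{eq:left}
x\cdot(\zeta\boxtimes y)=\zeta'\boxtimes x'y
\qquad\qquad(x,y\in M_n,\ \zeta\in z),
\end{equation}
where $\sigma_{M_n}(x\boxtimes\zeta)=\zeta'\boxtimes x'$. Since $n$ is
arbitrary, the left and right actions of $\bigcup_nM_n$ commute on a dense
subspace. By normality, $H$ is a bifinite $P$-bimodule. Its space of bounded
vectors is $X:=z\boxtimes_NP$.

For $r\in N'\cap M_n$, naturality with respect to the map $N\to M_n$,
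$a\mapsto ar$, gives $\sigma_{M_n}(r\boxtimes\zeta)=\zeta\boxtimes r$. Such
elements $r$ generate $R$, so $z\boxtimes1\subseteq X^R$. Thus a basis of $z$ is
an $R$-central basis of $X$. By Proposition \ref{prop:ct}, $X$ is centrally
trivial, and by Lemma \ref{lem:basis}, $X^R=z\boxtimes1$. Finally,
\eqref{eq:left} with $y=1$ shows that the half-braiding of Proposition
\ref{prop:half} agrees with $\sigma$ on each $M_n$, and hence on $\cC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We have $(\overline X)^R=\overline{X^R}$, and $\cC$ is closed under conjugation.
So by Proposition \ref{prop:ai}, a centrally trivial $X$ lies in $\Chi(P)$
exactly when $X^R\in\cC$. Theorem \ref{thm:C} therefore restricts to a unitary
tensor equivalence $\Chi(P)\to\cZ(\cC)$.

It remains to compare the braidings. Let $X,Y\in\Chi(P)$ correspond to
$(z,\sigma),(w,\rho)$. For $\zeta\in z$ and $\eta\in w$, write
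$\rho_z(\zeta\boxtimes\eta)=\eta'\boxtimes\zeta'$. Take $M_n$-central bases
$\{b_i^{(n)}\}$ of $X$ as in Proposition \ref{prop:ai}. Each
$\langle b_i^{(n)}|\,\cdot\,\rangle:z\to P$ is an $N$-bimodule map, so
\eqref{eq:exchange} for $Y$, with $c=z$, gives
\[
\zeta\boxtimes\eta
=\sum_ib_i^{(n)}\boxtimes\langle b_i^{(n)}|\zeta\rangle\eta
=\sum_ib_i^{(n)}\boxtimes\eta'\langle b_i^{(n)}|\zeta'\rangle .
\]
Applying the flip rule \eqref{eq:flip},
\[
u_{X,Y}(\zeta\boxtimes\eta)
\approx\sum_i\eta'\boxtimes b_i^{(n)}\langle b_i^{(n)}|\zeta'\rangle
=\eta'\boxtimes\zeta'
=\rho_z(\zeta\boxtimes\eta).
\]
The two ends do not depend on $n$, so they are equal. Hence $u_{X,Y}$ restricts
to the braiding $\rho_z$ of $\cZ(\cC)$.
\end{proof}

\begin{thebibliography}{HJJY25}
\footnotesize

\bibitem[AP]{AP}
C.~Anantharaman and S.~Popa,
\emph{An introduction to $\rm II_1$ factors}, book manuscript.

\bibitem[Che26]{Che26}
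Q.~Chen,
\emph{Gauging the categorical Connes' $\tilde\chi(M)$}, arXiv:2604.21833.

\bibitem[CJP21]{CJP}
Q.~Chen, C.~Jones, and D.~Penneys,
\emph{A categorical Connes' $\chi(M)$}, arXiv:2111.06378.

\bibitem[Con75]{Con75}
A.~Connes,
\emph{Sur la classification des facteurs de type} II,
C. R. Acad. Sci. Paris \textbf{281} (1975), 13--15.

\bibitem[Con76]{Con76}
A.~Connes,
\emph{Classification of injective factors},
Ann. of Math. (2) \textbf{104} (1976), 73--115.

\bibitem[Gal14]{Gal14}
C.~Galindo,
\emph{On braided and ribbon unitary fusion categories},
Canad. Math. Bull. \textbf{57} (2014); arXiv:1209.2022.

\bibitem[GHJ89]{GHJ89}
F.~Goodman, P.~de la Harpe, and V.~F.~R.~Jones,
\emph{Coxeter graphs and towers of algebras},
MSRI Publications 14, Springer, 1989.

\bibitem[HJJY25]{HJJY25}
L.~Hataishi, D.~Jaklitsch, C.~Jones, and M.~Yamashita,
\emph{On the structure of DHR bimodules of abstract spin chains},
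arXiv:2504.06094.

\bibitem[Izu00]{Izu00}
M.~Izumi,
\emph{The structure of sectors associated with Longo--Rehren inclusions. I.
General theory},
Comm. Math. Phys. \textbf{213} (2000), 127--179.

\bibitem[Jon80]{Jon80}
V.~F.~R.~Jones,
\emph{A $\rm II_1$ factor anti-isomorphic to itself but without involutory
antiautomorphisms},
Math. Scand. \textbf{46} (1980), 103--117.

\bibitem[Jon24]{Jon24}
C.~Jones,
\emph{DHR bimodules of quasi-local algebras and symmetric quantum cellular
automata},
Quantum Topol. \textbf{15} (2024); arXiv:2304.00068.

\bibitem[KZ18]{KZ18}
L.~Kong and H.~Zheng,
\emph{The center functor is fully faithful},
Adv. Math. \textbf{339} (2018), 749--779.

\bibitem[NY16]{NY16}
S.~Neshveyev and M.~Yamashita,
\emph{Drinfeld center and representation theory for monoidal categories},
Comm. Math. Phys. \textbf{345} (2016); arXiv:1501.07390.

\bibitem[PP88]{PP88}
M.~Pimsner and S.~Popa,
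\emph{Iterating the basic construction},
Trans. Amer. Math. Soc. \textbf{310} (1988), 127--133.

\bibitem[Pop94a]{Pop94a}
S.~Popa,
\emph{Classification of amenable subfactors of type} II,
Acta Math. \textbf{172} (1994), 163--255.

\bibitem[Pop94b]{Pop94b}
S.~Popa,
\emph{Approximate innerness and central freeness for subfactors: a
classification result},
in Subfactors (Kyuzeso, 1993), World Scientific, 1994.

\bibitem[Pop10]{Pop10}
S.~Popa,
\emph{On spectral gap rigidity and Connes invariant $\chi(M)$},
Proc. Amer. Math. Soc. \textbf{138} (2010), 3531--3539.

\end{thebibliography}

\end{document}
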